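\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\eps}{\varepsilon}
\title{A short proof of the existence of insensitizing controls\\
for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gueye's theorem on controls that insensitize the
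local $L^2$-norm of a Navier--Stokes flow with Dirichlet boundary conditions. The vorticity
of a sum of Stokes eigenfunctions cannot concentrate in a thin boundary layer, so it can be
observed by means of an elementary Carleman inequality for compactly supported functions,
which we prove. This yields regular, divergence-free, localized fields that cancel low
frequencies. Adding such fields to the uncontrolled flow on a sequence of shrinking time
intervals solves the nonlinear cascade system directly. The external force may decay like
$e^{-C/t^m}$ with any $m\ge2$, instead of $m>5$.
\end{abstract}

\section{Introduction}

Throughout, $N\in\{2,3\}$, $T>0$, and $\Omega\subset\R^N$ is a bounded connected open set of
class $C^2$. Two nonempty open sets $\omega,\cO\subset\Omega$ are given: the control acts in
the first and the flow is observed in the second. We write $Q=\Omega\times(0,T)$,
$\Sigma=\partial\Omega\times(0,T)$ and
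\[
V=\{y\in H^1_0(\Omega)^N:\nabla\cdot y=0\},\qquad
H=\{y\in L^2(\Omega)^N:\nabla\cdot y=0,\ y\cdot n=0\text{ on }\partial\Omega\}.
\]
Consider a fluid whose initial velocity is known only up to a small error:
\begin{equation}\label{NS}
\begin{cases}
y_t-\Delta y+(y,\nabla)y+\nabla p=f+v\one_\omega,\quad\nabla\cdot y=0&\text{in }Q,\\
y=0&\text{on }\Sigma,\\
y(0)=y^0+\tau\widehat y^0&\text{in }\Omega.
\end{cases}
\end{equation}
The force $f\in L^2(Q)^N$ and the field $y^0\in H$ are given. The small number $\tau$ and the
unit vector $\widehat y^0\in H$ are unknown. Following J.-L. Lions \cite{Lions}, one says that
the control $v$ \emph{insensitizes} the functional
\[
J_\tau=\frac12\iint_{\cO\times(0,T)}|y|^2\dx\dt
\]
if $\partial_\tau J_\tau|_{\tau=0}=0$ for every such $\widehat y^0$. By a classical duality
argument (see \cite{BF,Gueye}, and the end of Section \ref{s5}), this amounts to the condition
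$z(0)=0$ for the cascade system
\begin{equation}\label{cascade}
\begin{cases}
w_t-\Delta w+(w,\nabla)w+\nabla p=f+v\one_\omega,\quad\nabla\cdot w=0&\text{in }Q,\\
-z_t-\Delta z+(z,\nabla^t)w-(w,\nabla)z+\nabla q=w\one_\cO,\quad\nabla\cdot z=0&\text{in }Q,\\
w=z=0&\text{on }\Sigma,\\
w(0)=y^0,\quad z(T)=0&\text{in }\Omega,
\end{cases}
\end{equation}
where $((z,\nabla^t)w)_i=\sum_jz_j\partial_iw_j$. The purpose of this paper is a simple proof
of the following theorem.

\begin{theorem}\label{main}
Suppose that $y^0=0$ and $\omega\cap\cO\neq\emptyset$. There are constants
$\delta,C^\star>0$, depending only on $\Omega,\omega,\cO,T$, with the following property.
If $m\ge2$ and $\|e^{C^\star/t^m}f\|_{L^2(Q)^N}<\delta$, then for some
$v\in L^2(\omega\times(0,T))^N$ system \eqref{cascade} has a solution
\[
w,z\in L^2(0,T;H^2(\Omega)^N\cap V)\cap H^1(0,T;H)\qquad\text{with}\qquad z(0)=0.
\]
\end{theorem}

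\begin{rem}
For $m>5$ this is the main result of Gueye \cite[Theorem 1.1]{Gueye}. The wider range of $m$
is a by-product of the proof, and we do not claim that the exponent $2$ is optimal.
\end{rem}

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main}, the control $v$ insensitizes $J_\tau$.
\end{cor}

Let us review earlier work. For semilinear heat equations, approximate insensitization is due
to Bodart and Fabre \cite{BF} and exact insensitization to de Teresa \cite{dT}. Guerrero
\cite{Guerrero} treated the Stokes system, and Gueye \cite{Gueye} the Navier--Stokes system.
Gueye's proof starts from the Carleman inequality for the Stokes system of \cite{FGIP}, the
Carleman inequality with nonhomogeneous Neumann data of \cite{FGGP}, and $H^3$ regularity up
to the boundary. These are combined into a Carleman inequality for a coupled adjoint system
with source terms. A weighted variational problem and Lyusternik's theorem complete the
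argument. This strategy was developed in \cite{CG,CGG} to obtain controls with vanishing
components, a question we do not address. A different approach to the control of the Stokes
system rests on the sharp spectral inequalities of Chaves-Silva and Lebeau \cite{CL} and of
Chaves-Silva, Ferreira-Silva and Souza \cite{CFS}. Their proofs use semiclassical analysis near
a smooth boundary.

None of these results is used here. Theorem \ref{main} is proved from textbook facts on the
Stokes operator, interior elliptic regularity, and the existence of a function with no critical
point outside a given ball. There are three steps.

\begin{enumerate}
\item \emph{The boundary is cut off.} The vorticity of a Stokes flow solves the heat equation
without pressure, but has no usable boundary condition. If only eigenvalues at most $\Lambda$
are involved, however, half of its squared $L^2$-norm lies outside a boundary layer of width
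$c\Lambda^{-1/2}$. Cutting off this layer produces an error comparable to a potential of size
$\Lambda$, which an interior Carleman inequality absorbs.

\item \emph{The coupling is removed.} Let $\overline w$ be the uncontrolled flow. If $h$ is
regular, divergence-free and supported in $\omega\cap\cO$, then $w=\overline w+h$ is a controlled
flow, with an explicit $v$. Thus $h$ serves as a control for the equation of $z$ alone. The
observation of the vorticity provides exactly such fields $h$.

\item \emph{One induction handles the rest.} Going backward in time, we use $h$ to cancel the
low frequencies of $z$ on each of a sequence of intervals accumulating at $t=0$. The high
frequencies, the force and the nonlinear terms all leave a superlinearly small remainder.
\end{enumerate}

Several of these ideas are borrowed. Taking the curl, and compensating for the missing boundary
condition by Stokes regularity, goes back to \cite{Guerrero} and is also used in \cite{Gueye};
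related ideas for sums of eigenfunctions are in \cite{CL,CFS}. The Carleman computation is the
standard one of Fursikov and Imanuvilov \cite{FI}, without its boundary terms and singular time
weights. Step 2 is an instance of the fictitious control method \cite{GP,CoLi}. Step 3 merges
the Lebeau--Robbiano scheme \cite{LR} with the time iterations for nonlinear problems of
\cite{LTT,ACU,Xiang}; see the account in \cite{Marbach} and the application to the Boussinesq
system in \cite{HS}. To our knowledge, the cut-off argument of Step 1 and the resulting proof of
Theorem \ref{main} are new.

Section \ref{s2} collects the preliminary facts. Section \ref{s3} contains the Carleman
inequality and the observation of the vorticity. The linear control problem on one interval is
solved in Section \ref{s4}, and Theorem \ref{main} and Corollary \ref{cor} are proved in
Section \ref{s5}.

\section{Technical results}\label{s2}

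We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, with
any number of components. Constants $C$ depend only on $\Omega,\omega,\cO,T$. We fix an open
ball $B\Subset\omega\cap\cO$ and a function $\zeta\in C_c^\infty(\omega\cap\cO)$ with
$\zeta\ge0$ and $\zeta=1$ on $B$. We also fix a function $\eta$ given by the following classical
lemma \cite[Lemma 1.1]{FI}.

\begin{lem}\label{eta}
There exists $\eta\in C^2(\overline\Omega)$ which is positive in $\Omega$, vanishes on
$\partial\Omega$, and has no critical point in $\overline\Omega\setminus B$.
\end{lem}

Let $P$ be the orthogonal projection of $L^2(\Omega)^N$ onto $H$. Its kernel consists of the
gradients of functions in $H^1(\Omega)$. The Stokes operator $A=-P\Delta$, with domain
$D(A)=H^2(\Omega)^N\cap V$, is self-adjoint and positive in $H$ and has compact inverse.
Moreover (see \cite{Temam}),
\begin{equation}\label{stokes}
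\|u\|_{H^2}\le C\|Au\|\quad(u\in D(A)),\qquad
\|u\|_V:=\|\nabla u\|=\|A^{1/2}u\|=\|\curl u\|\quad(u\in V).
\end{equation}
For $N=2$, $\curl u$ is the scalar $\partial_1u_2-\partial_2u_1$. We denote by $\curl^*$ the
formal adjoint of $\curl$. Thus $\curl^*=\curl$ if $N=3$, and
$\curl^*g=(\partial_2g,-\partial_1g)$ if $N=2$. In both cases $\nabla\cdot\curl^*=0$.

For a bounded interval $I=(t',t'')$, let
$X(I)=L^2(I;D(A))\cap H^1(I;H)\subset C(\overline I;V)$, with the norm
\[
\|y\|_{X(I)}^2=\sup_I\|y\|_V^2+\int_I\big(\|y_t\|^2+\|Ay\|^2\big)\dt .
\]

\begin{lem}\label{strong}
For $a\in V$ and $g\in L^2(I;H)$, the problem $y_t+Ay=g$, $y(t')=a$ has a unique solution in
$X(I)$, and
\begin{equation}\label{maxreg}
\|y\|_{X(I)}\le2\big(\|a\|_V+\|g\|_{L^2(I;H)}\big).
\end{equation}
The same holds for $-y_t+Ay=g$, $y(t'')=a$. Furthermore, with $C$ independent of $I$,
\begin{equation}\label{bil}
\big\||y|\,|\nabla z|\big\|_{L^2(\Omega\times I)}\le C\|y\|_{X(I)}\|z\|_{X(I)}
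\qquad(y,z\in X(I)).
\end{equation}
\end{lem}

\begin{proof}
Expand in eigenfunctions of $A$ and integrate the identity
$\|y_t+Ay\|^2=\|y_t\|^2+\|Ay\|^2+\frac{\mathrm d}{\mathrm dt}\|y\|_V^2$ to get the first
assertion. Reversing time gives the second. Estimate \eqref{bil} follows from \eqref{stokes}
and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

For $\Lambda\ge1$, let $E_\Lambda$ be the finite-dimensional space spanned by the eigenfunctions
of $A$ with eigenvalue at most $\Lambda$, and let $P_\Lambda$ be the orthogonal projection onto
it. On $E_\Lambda$, the operator $e^{-tA}$ is defined for all $t\in\R$. We shall freely bound
constants and fixed powers of $\Lambda$ by $e^{C\Lambda^{2/3}}$.

\begin{lem}\label{vort}
There is $c_0>0$ such that, for all $\Lambda\ge1$ and $u\in E_\Lambda$, the vorticity
$\xi=\curl u$ is smooth in $\Omega$ and satisfies
\begin{gather}
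-\Delta\xi=\curl Au,\qquad\|\xi\|_{H^1}\le C\Lambda^{1/2}\|\xi\|,\qquad
\|\zeta\xi\|_{H^3}\le C\Lambda^2\|\xi\|,\label{bern}\\
\|\xi\|^2\le2\int_{\{\eta\ge\sigma\}}|\xi|^2\dx,\qquad\text{where }\sigma=c_0\Lambda^{-1/2}.
\label{layer}
\end{gather}
\end{lem}

\begin{proof}
Since $Au+\Delta u$ is a gradient, $-\Delta\xi=\curl Au$. As $Au\in E_\Lambda$, this identity can
be iterated. Hence $\xi$ is smooth in $\Omega$ and
$\|\Delta^2\xi\|=\|A^2u\|_V\le\Lambda^2\|\xi\|$. Interior elliptic regularity then gives the
bound on $\zeta\xi$. By \eqref{stokes},
$\|\xi\|_{H^1}\le C\|Au\|\le C\Lambda^{1/2}\|\xi\|$.

If $0<c_0<\min_{\overline B}\eta$, the layer $\{\eta<\sigma\}$ does not meet $B$, so
$|\nabla\eta|\ge1/C$ there. The Lipschitz function $\min(\eta,\sigma)$ vanishes on
$\partial\Omega$, and its gradient is $\one_{\{\eta<\sigma\}}\nabla\eta$. Therefore
\[
\int_{\{\eta<\sigma\}}|\nabla\eta|^2|\xi|^2\dx
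=-\int_\Omega\min(\eta,\sigma)\,\nabla\cdot\big(|\xi|^2\nabla\eta\big)\dx
\le C\sigma\|\xi\|\,\|\xi\|_{H^1}\le Cc_0\|\xi\|^2 .
\]
Choosing $c_0$ small gives \eqref{layer}.
\end{proof}

\section{Carleman estimate}\label{s3}

The goal of this section is to observe low-frequency Stokes flows through their vorticity in $B$.

\begin{theorem}\label{obs}
There is $C_0\ge1$ such that, for all $\Lambda\ge1$ and $u\in E_\Lambda$,
\begin{equation}\label{obsineq}
\|u\|_V^2\le e^{C\Lambda^{2/3}}\iint_{B\times(-\ell,\ell)}|\curl e^{-tA}u|^2\dx\dt,
\qquad\text{where }\ell=C_0\Lambda^{-1/3}.
\end{equation}
\end{theorem}

We first prove an interior Carleman inequality, and then apply it to a truncation of the
vorticity. In this section, double integrals without a stated domain are over $\Omega\times\R$,
with respect to $\mathrm dx\,\mathrm dt$.

\subsection{Interior estimate for the heat operator}

\begin{prop}\label{carl}
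There is $\lambda\ge1$ such that, with $\phi=e^{\lambda\eta}$,
\begin{equation}\label{carlineq}
s^3\iint e^{2s\phi}|y|^2\le C\iint e^{2s\phi}|y_t-\Delta y|^2
+Cs^3\iint_{B\times\R}e^{2s\phi}|y|^2
\end{equation}
for all $s\ge C$ and all $y\in H^1(\R;L^2(\Omega))\cap L^2(\R;H^2(\Omega))$ that vanish for $x$
outside a compact subset of $\Omega$.
\end{prop}

\begin{proof}
Choose a constant $\kappa$ such that $2D^2\eta+(\kappa-\Delta\eta)\Id\ge\Id$ in
$\overline\Omega$, and set
\[
g=\lambda\phi\,(\lambda|\nabla\eta|^2+\kappa)\in C^1(\overline\Omega),\qquad
\mu=g-\Delta\phi=\lambda\phi\,(\kappa-\Delta\eta).
\]
Since $D^2\phi=\lambda\phi\,(D^2\eta+\lambda\nabla\eta\otimes\nabla\eta)$, we have, for
$\lambda\ge1$ and with $C$ independent of $\lambda$,
\begin{equation}\label{convex}
2D^2\phi+\mu\,\Id\ge\Id,\qquad
b:=(2D^2\phi-\mu\,\Id)\nabla\phi\cdot\nabla\phi
\ge\lambda^3\phi^3|\nabla\eta|^2\big(2\lambda|\nabla\eta|^2-C\big).
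\end{equation}
By Lemma \ref{eta}, we can fix $\lambda$ so large that $b\ge1$ in $\overline\Omega\setminus B$.

By density we may assume $y\in C_c^\infty(\Omega\times\R)$. Put $\psi=e^{s\phi}y$ and
\[
L_1\psi=-\Delta\psi-s^2|\nabla\phi|^2\psi,\qquad
L_2\psi=\psi_t+2s\nabla\phi\cdot\nabla\psi+sg\psi,
\]
so that $L_1\psi+L_2\psi=e^{s\phi}(y_t-\Delta y)+s\mu\psi$. Integration by parts gives
$\iint(L_1\psi)\psi_t=0$ and
\begin{align*}
\iint(L_1\psi)\,2s\nabla\phi\cdot\nabla\psi
&=\iint\Big(s\,(2D^2\phi-\Delta\phi\,\Id)\nabla\psi\cdot\nabla\psi
+s^3\psi^2\,(2D^2\phi+\Delta\phi\,\Id)\nabla\phi\cdot\nabla\phi\Big),\\
\iint(L_1\psi)\,sg\psi
&=\iint\Big(sg|\nabla\psi|^2+s\psi\nabla g\cdot\nabla\psi-s^3g|\nabla\phi|^2\psi^2\Big).
\end{align*}
Adding these identities and using \eqref{convex}, we find
\[
\iint L_1\psi\,L_2\psi
\ge\iint\big(s|\nabla\psi|^2+s\psi\nabla g\cdot\nabla\psi+s^3b\psi^2\big)
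\ge(s^3-Cs)\iint\psi^2-Cs^3\iint_{B\times\R}\psi^2 .
\]
On the other hand,
$L_1\psi\,L_2\psi\le\frac14(L_1\psi+L_2\psi)^2\le e^{2s\phi}|y_t-\Delta y|^2+Cs^2\psi^2$.
For large $s$, \eqref{carlineq} follows.
\end{proof}

\subsection{Estimate for the vorticity and conclusion}

\begin{proof}[Proof of Theorem \ref{obs}]
Let $\xi(t)=\curl e^{-tA}u$ for $t\in\R$. Lemma \ref{vort} applies at each time. In particular
$\xi_t=\Delta\xi$ in $\Omega\times\R$. By \eqref{stokes},
\begin{equation}\label{growth}
e^{-\Lambda|t|}\|u\|_V\le\|\xi(t)\|\le e^{\Lambda|t|}\|u\|_V .
\end{equation}
Fix a smooth $\theta:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on
$[1,\infty)$. With $\sigma$ as in \eqref{layer}, set
\[
\chi=\theta(\eta/\sigma),\qquad\rho(t)=e^{-2\Lambda|t|},\qquad y=\rho\chi\xi .
\]
The components of $y$ are admissible in Proposition \ref{carl}, because $y$ is a finite sum of
exponentially decaying $H^1$ functions of $t$ multiplied by $C^2_c(\Omega)$ functions of $x$.
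We have
\[
|y_t-\Delta y|\le2\Lambda|y|+\rho|R|,\qquad R=2(\nabla\chi\cdot\nabla)\xi+(\Delta\chi)\xi .
\]
The term $R$ vanishes where $\eta\ge\sigma$. Since $|\nabla\chi|\le C\Lambda^{1/2}$ and
$|\Delta\chi|\le C\Lambda$, \eqref{bern} gives $\|R(t)\|\le C\Lambda\|\xi(t)\|$.

We normalize the weight at the edge of the layer by setting
$W=\exp\big(s(\phi-e^{\lambda\sigma})\big)$. Then $W\le1$ where $\eta\le\sigma$, $W\ge1$ where
$\eta\ge\sigma$, and $W\le e^{Cs}$ everywhere. Define
\[
Y=\iint W^2|y|^2,\qquad Z=\iint\rho^2|\xi|^2 .
\]
By \eqref{layer}, $Z\le2Y$. Also $\iint W^2\rho^2|R|^2\le C\Lambda^2Z$. Hence \eqref{carlineq},
multiplied by $\exp(-2se^{\lambda\sigma})$, yields
\[
s^3Y\le C\Lambda^2Y+Cs^3e^{Cs}\iint_{B\times\R}\rho^2|\xi|^2 .
\]
Take $s=C_1\Lambda^{2/3}$ with $C_1$ large enough to absorb the first term on the right. For some
constant $C_2>0$ we obtain
\begin{equation}\label{Z}
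Z\le e^{C_2\Lambda^{2/3}}\iint_{B\times\R}\rho^2|\xi|^2 .
\end{equation}

It remains to discard the times $|t|>\ell$. By \eqref{growth},
\[
Z\ge\frac{\|u\|_V^2}{3\Lambda},\qquad
\int_{|t|>\ell}\rho^2\|\xi\|^2\dt\le\frac{e^{-2\Lambda\ell}}{\Lambda}\|u\|_V^2
\le3e^{-2\Lambda\ell}Z .
\]
Choose $C_0=C_2+1$ and recall that $\Lambda\ell=C_0\Lambda^{2/3}$. The times $|t|>\ell$ then
contribute at most $3e^{-2}Z\le Z/2$ to the right-hand side of \eqref{Z}. Absorbing this
contribution and using the lower bound on $Z$ gives \eqref{obsineq}.
\end{proof}

\section{Control of the linear system}\label{s4}

We now consider a single backward Stokes equation on an interval $I=(t',t'')$:
\begin{equation}\label{lin}
-z_t+Az=h\quad\text{in }I,\qquad z(t'')=a .
\end{equation}
Call $h$ \emph{admissible on $I$} if $h\in X(I)$, $h(t')=h(t'')=0$, and $h$ vanishes for
$x\notin\operatorname{supp}\zeta$.

\begin{prop}\label{step}
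There is $M_0>0$ with the following property. Let $I\subset(0,T)$, let
$0<\eps\le e^{-M_0/|I|^2}$, and let $a\in V$ satisfy $\|a\|_V\le\eps$. Then there is an admissible
$h$ such that the solution of \eqref{lin} satisfies
\begin{equation}\label{stepest}
\|h\|_{X(I)}+\|z\|_{X(I)}\le\eps^{4/5},\qquad\|z(t')\|_V\le\eps^{9/5}.
\end{equation}
\end{prop}

\begin{proof}
Define $\Lambda$ by $e^{-\Lambda|I|/2}=\eps$. Then $\Lambda\ge M_0|I|^{-3}$, so that
\begin{equation}\label{param}
\Lambda^{-1/3}\le M_0^{-1/3}|I|,\qquad\Lambda^{2/3}\le2M_0^{-1/3}\log(1/\eps).
\end{equation}
For $M_0$ large we thus have $\Lambda\ge1$ and $4\ell\le|I|/2$, with $\ell$ as in Theorem
\ref{obs}. After a translation in time, we may assume $t''=2\ell$. Let $\beta$ be the continuous
function equal to $1$ on $[-\ell,\ell]$, equal to $0$ outside $[-2\ell,2\ell]$, and affine in
between. For $u\in E_\Lambda$, set
\[
h_u(t)=\beta(t)\,\curl^*\big(\zeta\curl e^{-tA}u\big).
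\]
At each time this field is smooth, divergence-free and supported in
$\operatorname{supp}\zeta$, so $h_u$ is admissible. Since $|\beta'|\le1/\ell\le\Lambda$, the last
bound in \eqref{bern} gives
\begin{equation}\label{hbound}
\|h_u\|_{X(I)}\le C\Lambda^3e^{2\Lambda\ell}\|u\|_V\le e^{C\Lambda^{2/3}}\|u\| .
\end{equation}
Define a linear map $G:E_\Lambda\to E_\Lambda$ by
$Gu=\int_{-2\ell}^{2\ell}e^{-tA}P_\Lambda h_u(t)\dt$. By Theorem \ref{obs} and Poincar\'e's
inequality,
\[
(Gu,u)=\int_{-2\ell}^{2\ell}\!\int_\Omega\beta\zeta\,|\curl e^{-tA}u|^2\dx\dt
\ge e^{-C\Lambda^{2/3}}\|u\|^2 .
\]
Hence there is $u\in E_\Lambda$ with $Gu=-e^{-2\ell A}P_\Lambda a$ and
$\|u\|\le e^{C\Lambda^{2/3}}\eps$. We take $h=h_u$. By \eqref{hbound}, \eqref{maxreg} and
\eqref{param},
\[
\|h\|_{X(I)}+\|z\|_{X(I)}\le e^{C\Lambda^{2/3}}\eps\le\eps^{1-2CM_0^{-1/3}} .
\]
As $C$ does not depend on $M_0$, the first bound in \eqref{stepest} holds for $M_0$ large.

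Integrating $(e^{-tA}P_\Lambda z)_t=-e^{-tA}P_\Lambda h$ over $(-2\ell,2\ell)$, we get
\[
e^{2\ell A}P_\Lambda z(-2\ell)=e^{-2\ell A}P_\Lambda a+Gu=0 .
\]
So $z(-2\ell)$ involves only eigenvalues greater than $\Lambda$. The interval $(t',-2\ell)$ has
length at least $|I|/2$, and $h=0$ on it. Consequently
$\|z(t')\|_V\le e^{-\Lambda|I|/2}\|z(-2\ell)\|_V\le\eps\cdot\eps^{4/5}$.
\end{proof}

\section{Insensitizing controls for the Navier--Stokes system}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Since $t^{-2}\le1+t^{-m}$ for $m\ge2$, it suffices to treat $m=2$ and then replace $\delta$ by
$e^{-C^\star}\delta$. Let $M\ge M_0$ be a constant to be fixed below; the constants $C$ will not
depend on it. For $k\ge0$, set
\[
t_k=(4/5)^kT,\qquad I_k=(t_{k+1},t_k),\qquad
\eps_k=e^{-M/|I_k|^2}=e^{-25M/t_k^2},\qquad C^\star=50M .
\]
Note that $\eps_{k+1}=\eps_k^{25/16}$, and that $\eps_k\le\eps_0$, which is small when $M$ is
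large.

\medskip\noindent\emph{Step 1: the uncontrolled flow.}
We have $\|f\|_{L^2(Q)}<\delta$. If $\delta$ is small, Lemma \ref{strong} and the contraction
principle in the ball of radius $4\delta$ of $X(0,T)$ give a solution of
\[
\overline w_t+A\overline w+P(\overline w,\nabla)\overline w=Pf,\qquad\overline w(0)=0 .
\]
Applying \eqref{maxreg} and \eqref{bil} on $(0,t_k)$, we find
\[
\|\overline w\|_{X(0,t_k)}\le2\|f\|_{L^2(\Omega\times(0,t_k))}+C\delta\|\overline w\|_{X(0,t_k)}.
\]
The norm of $f$ here is at most $\delta e^{-C^\star/t_k^2}=\delta\eps_k^2$. Thus, for $\delta$
small,
\begin{equation}\label{wbar}
\|\overline w\|_{X(I_k)}\le\eps_k^2\qquad(k\ge0).
\end{equation}

\medskip\noindent\emph{Step 2: the induction.}
Write $\mathcal N(w,z)=P\big[(z,\nabla^t)w-(w,\nabla)z\big]$. We construct, successively on
$I_0,I_1,\dots$, an admissible $h$ and a solution $z\in X(I_k)$ of
\begin{equation}\label{zeq}
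-z_t+Az+\mathcal N(\overline w+h,z)=P(\overline w\one_\cO)+h,
\end{equation}
starting from $z(t_0)=0$ and keeping $\|z(t_k)\|_V\le\eps_k$.

Suppose that $z(t_k)$ is known and satisfies this bound. Apply Proposition \ref{step} with
$I=I_k$, $\eps=\eps_k$ and $a=z(t_k)$. It gives an admissible $h$ and a solution $\widetilde z$
of \eqref{lin} satisfying \eqref{stepest}. By \eqref{wbar}, $w=\overline w+h$ satisfies
$\|w\|_{X(I_k)}\le2\eps_k^{4/5}$. The function $z=\widetilde z+r$ solves \eqref{zeq} on $I_k$,
with the required value at $t_k$, provided that
\[
-r_t+Ar=P(\overline w\one_\cO)-\mathcal N(w,\widetilde z)-\mathcal N(w,r),\qquad r(t_k)=0 .
\]
By Lemma \ref{strong}, this is a fixed point problem for an affine map of $X(I_k)$ with Lipschitz
constant at most $C\eps_k^{4/5}$. For $M$ large this constant is at most $\frac12$, so there is a
solution, and
\[
\|r\|_{X(I_k)}\le C\big(\|\overline w\|_{X(I_k)}+\|w\|_{X(I_k)}\|\widetilde z\|_{X(I_k)}\big)
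\le C\eps_k^{8/5}.
\]
Since $\frac85>\frac{25}{16}$, we can fix $M$ so large that, for every $k$,
\[
\|z(t_{k+1})\|_V\le\eps_k^{9/5}+C\eps_k^{8/5}\le\eps_k^{25/16}=\eps_{k+1}.
\]
This closes the induction.

\medskip\noindent\emph{Step 3: the control.}
The pieces of $h$ and of $z$ match at the times $t_k$. Moreover
$\|h\|_{X(I_k)}+\|z\|_{X(I_k)}\le C\eps_k^{4/5}$, which is summable in $k$. Hence
$h,z\in X(0,T)\subset C([0,T];V)$. Letting $k\to\infty$ in $h(t_k)=0$ and
$\|z(t_k)\|_V\le\eps_k$ gives $h(0)=z(0)=0$. Define
\[
w=\overline w+h,\qquad v=h_t-\Delta h+(w,\nabla)h+(h,\nabla)\overline w .
\]
By \eqref{bil}, $v\in L^2(Q)^N$, and $v$ vanishes for $x\notin\operatorname{supp}\zeta$. Thus
$v=v\one_\omega$, and $w$ solves the first equation of \eqref{cascade}, with $w(0)=0$ and the same
pressure as $\overline w$. Since $\operatorname{supp}\zeta\subset\cO$, we have
$P(w\one_\cO)=P(\overline w\one_\cO)+h$. So \eqref{zeq} is the projection by $P$ of the second
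equation of \eqref{cascade}, which therefore holds for some pressure $q$. As $z(T)=z(0)=0$, the
proof is complete.
\end{proof}

\begin{rem}
The controlled flow coincides with the uncontrolled one outside $\operatorname{supp}\zeta$ at all
times, and everywhere at time $T$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $y$ be any Leray--Hopf solution of \eqref{NS} with the control $v$, and let $d=y-w$. Since $w$
is a strong solution, the classical weak--strong stability estimate \cite{Serrin} gives
\[
\|d\|_{L^\infty(0,T;H)}+\|d\|_{L^2(0,T;V)}\le C_w\|d(0)\|=C_w|\tau|,
\]
where $C_w$ depends only on $w$ and $\Omega$. Test the equation
$d_t-\Delta d+(w,\nabla)d+(d,\nabla)w+(d,\nabla)d+\nabla\pi=0$ against $z$ and use
\eqref{cascade}. This gives
\[
\iint_{\cO\times(0,T)}w\cdot d\dx\dt=\tau\,(z(0),\widehat y^0)-\iint_Q(d,\nabla)d\cdot z\dx\dt .
\]
The last integral is $O(\tau^2)$, because $z\in L^2(0,T;L^\infty(\Omega)^N)$. Since $z(0)=0$, we
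conclude that
\[
J_\tau-J_0=\iint_{\cO\times(0,T)}\Big(w\cdot d+\frac12|d|^2\Big)\dx\dt=O(\tau^2).\qedhere
\]
\end{proof}

\end{document}
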